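\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\z}{\zeta}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}\quad}

\title{The structure of pseudo-holomorphic subvarieties near the zero set\\ of a self-dual harmonic 2--form for an arbitrary metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a closed, self-dual 2--form on a Riemannian 4--manifold vanishes transversely along a 1--manifold $Z$. Taubes described the finite energy pseudo-holomorphic subvarieties in the complement of $Z$ when the metric and the form agree near $Z$ with a flat, rotationally symmetric model. This article removes that hypothesis. For every smooth metric, such a subvariety has locally finite area and a unique tangent cone at every point of $Z$. Near each point of an open, dense subset of $Z$, it is a finite disjoint union of $C^{1,\alpha}$ half disks with edge on $Z$. The uniqueness is new even for the model, where it was known up to rotation. Examples show that the exceptional set can contain any closed, nowhere dense subset of an arc, and that $\alpha$ can be arbitrarily small.
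\end{abstract}

\section{Introduction}

This article describes how a pseudo-holomorphic subvariety approaches the zero set of a self-dual harmonic 2--form, with no restriction on the metric. The setting is an oriented 4--manifold $X$ with a smooth Riemannian metric, and a closed, self-dual 2--form $\omega$ which is transverse to the zero section of $\Lambda^+$. The zero set $Z$ of $\omega$ is a 1--manifold. On $X-Z$ the form is symplectic, and the formula $\omega=2^{-1/2}|\omega|\langle J\,\cdot,\cdot\rangle$ defines a compatible almost complex structure $J$. This $J$ has no continuous extension to $Z$.

Arclength along $Z$, an orthonormal frame for the normal bundle and the exponential map give oriented coordinates $(t,x)\in\R\times\R^3$ near any point of $Z$. In these coordinates the metric is Euclidean up to $O(|x|)$, and
\[
\omega=\omega_{A(t)}+O(|x|^2),\qquad \omega_A=dt\wedge(Ax\cdot dx)+*(Ax\cdot dx).\tag{1.1}
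\]
Here $*$ is the Hodge star of $\R^3$. The matrix $A(t)$ is invertible by transversality, and it is symmetric and traceless because $d\omega=0$. For a constant matrix $A$ of this kind, $J_A$ denotes the almost complex structure defined by $\omega_A$ and the Euclidean metric.

\hd{Definition 1.1} A {\sl finite energy subvariety} is the image $C$ of a proper $J$--holomorphic map from a complex curve $C_0$ to $X-Z$ which is an embedding off a discrete set, and for which $\int_C\omega<\infty$. The curve $C_0$ may be disconnected and may have infinite topology.

\hd{Definition 1.2} Let $C_{t,s}=s^{-1}(C-(t,0))$, regarded as a current. A {\sl tangent cone} of $C$ at $t\in Z$ is a limit of $C_{t,s}$ along a sequence $s\to0$. A point of $Z$ is {\sl regular} if it has a neighborhood $U$ with the following property: $C\cap U$ has finitely many components (perhaps none), and the closure in $U$ of each is an embedded surface with boundary $Z\cap U$, of class $C^{1,\alpha}$ for some $\alpha>0$.

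\medskip
When $U$ is a small enough ball, these surfaces are half disks. The regular points form an open subset of $Z$.

\subsection*{1.a\quad Examples}

Both examples use $\omega_A$ and the flat metric on $S^1\times B^3$.

\hd{Example 1.3} Since $J_A\p_t=Ax/|Ax|$, the product of $S^1$ with a flow line of the vector field $Ax$ is pseudo-holomorphic. A ray through an eigenvector $e$ is such a flow line. The set $\{(t,ue):u>0\}$ will be called an {\sl eigen half plane}. If $A={\rm diag}(1,\mu,-1-\mu)$ with $1<\mu<2$, then $\{x_2=x_1^\mu,\ x_3=0,\ x_1>0\}$ is another flow line. The closure of the corresponding surface is of class $C^{1,\mu-1}$, and no better, at every point of $Z$.

\hd{Example 1.4} If $A={\rm diag}(1,1,-2)$, then $\{t=0,\ x_1^2+x_2^2=2x_3^2,\ x_3>0\}$ is a pseudo-holomorphic cone whose closure meets $Z$ in one point. Example 1.5 of \cite{T1} gives infinitely many other cones. Rotation about the $x_3$--axis moves each of these others in a one-parameter family.

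\subsection*{1.b\quad The main theorem}

Taubes \cite[Theorem 1.8]{T1} treated the flat metric with $\omega=\omega_A$ and $A={\rm diag}(1,1,-2)$. In that case he proved that $C$ has finite area, that its tangent cones are unique up to rotation, and that $C$ is a union of real analytic half disks near all but finitely many points of $Z$. He left the general case open; see \cite[Section 1.c]{T1} and the introduction to \cite{T2}. The theorem below covers it.

\hd{Theorem 1.5} {\sl Let $X$, $\omega$ and $Z$ be as above, with any smooth metric, and let $C$ be a finite energy subvariety.
\begin{enumerate}
\item Every point of $Z$ has a neighborhood in which $C$ has finite area.
\item $C$ has exactly one tangent cone at every point of $Z$.
\item At all but countably many points $t\in Z$, this cone is a finite sum of eigen half planes of $A(t)$.
\item The regular points form an open, dense subset of $Z$.
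\end{enumerate}}

For the model of \cite{T1}, Assertion 2 removes the ambiguity by rotations. Two of Taubes's conclusions for that model are stronger than Assertion 4, namely the analyticity of the half disks and the finiteness of the exceptional set. Both are false for general metrics. Example 1.3 shows that no fixed H\"older exponent can be guaranteed, and the next theorem shows that ``open and dense'' cannot be improved.

\hd{Theorem 1.6} {\sl Let $K\subset[0,1]$ be closed and nowhere dense. There are a compact $X$, a metric, a form $\omega$, an arc $[0,1]\subset Z$ and a finite energy subvariety for which no point of $K$ is regular.}

\medskip
Assertion 1 of Theorem 1.5 is part of Proposition 2.1. Assertions 2 and 3 are Propositions 5.1 and 5.2, and Assertion 4 follows from Propositions 5.3 and 8.1. The sections are as follows.

\smallskip
Section 2\quad{\sl The local energy:} monotonicity and the area bound

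Section 3\quad{\sl The orbits of $V$:} a first integral for the flow whose orbits generate the cones

Section 4\quad{\sl An inequality for the action:} a {\L}ojasiewicz type inequality for slices

Section 5\quad{\sl Limits:} uniqueness of the tangent cone and its consequences

Section 6\quad{\sl The sheets near a half plane:} $C$ as a multivalued graph

Section 7\quad{\sl Weighted inequalities:} estimates for the linearized equation

Section 8\quad{\sl Regular points:} separation of the sheets

Section 9\quad{\sl The size of the singular set:} the proof of Theorem 1.6

\smallskip
Three conventions hold throughout. First, $\z\ge1$ denotes a constant which can change from line to line, and $a\lesssim b$ means $a\le\z b$. Second, an unspecified exponent $\alpha>0$ can decrease from line to line. Third, norms and areas in a coordinate chart are Euclidean.

\subsection*{1.c\quad A comment about earlier work}

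The reason to allow every metric is Taubes's existence theorem \cite{T2}, which produces finite energy subvarieties for any metric when a Seiberg--Witten invariant is non-zero. Later work on such forms, for instance \cite{ADK} and \cite{Ge}, first replaces $\omega$ near $Z$ by the model, using \cite{Ho}. I know of no regularity theorem along $Z$ other than that of \cite{T1}.

Tangent cones to two-dimensional area minimizing or calibrated currents are known to be unique in the interior \cite{Wh}, \cite{PR} and at a boundary \cite{HM}, \cite{DNS}. Those theorems do not apply here, because the metric for which $\omega$ calibrates $C$ vanishes on $Z$. Siefring \cite{Sf} showed that the analogous uniqueness statement fails for curves in the symplectization of a degenerate contact form. The proof of Assertion 2 therefore uses a special feature of the present problem: the relevant Reeb flow has a polynomial first integral for every $A$. The integral for $A={\rm diag}(1,1,-2)$ appears in \cite{T1}. I was led to look for the general one by the integrability of circle invariant pseudo-holomorphic curves in $S^6$ \cite{KTW}, but the proof is a direct computation. The passage from a gradient inequality to uniqueness is the method of {\L}ojasiewicz and Simon \cite{Si}, in the o-minimal form due to Kurdyka \cite{Ku}.

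Several other ideas come from Taubes. Section 2 adapts his monotonicity formula. Coordinates with pseudo-holomorphic fibers are used as in \cite{T3}. Section 8 and the Appendix of \cite{T1} supply the plan of subtracting the average sheet, finding boundary values, and proving unique continuation with powers of a solution to a Beltrami equation. The weighted inequalities of Section 7 replace the blow-up argument of that Appendix and the parts of \cite{T1} which rely on the symmetry of the model.

\section{The local energy}

This section extends \cite[Proposition 2.1]{T1} to a general metric and keeps track of the error term. Take a point of $Z$ as the origin and set $A=A(0)$. Write $q=(t,x)$, $r=|q|$, $g=|Ax|$ and $B_s=\{r<s\}$. Introduce
\[
V=gJ_Aq=(-x\cdot Ax,\ tAx+Ax\times x),\qquad \theta=\omega_A(q,\cdot)=\langle V,\cdot\rangle.\tag{2.1}
\]
By homogeneity, $d\theta=3\omega_A$. Let $da$ be the area form of $C$, let $\kappa\le1$ be the norm of $dr$ on $TC$, and set
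\[
d\fm=r^{-3}g\,da,\qquad \sigma(s)=3s^{-3}\int_{C\cap B_s}\omega_A,\qquad \cE(s)=\int_{C\cap B_s}(1-\kappa^2)\,d\fm .
\]

\hd{Proposition 2.1} {\sl There is a constant $\z$, locally independent of the chosen point of $Z$, such that the following hold for $s<\z^{-1}$.
\begin{enumerate}
\item $\sigma(s)=s^{-3}\int_{C\cap\p B_s}\theta$ for almost every $s$.
\item $\sigma(s)\le\z$, the limit $\Theta=\lim_{s\to0}\sigma(s)$ exists, and $|\sigma(s)-\Theta-3\cE(s)|\le\z s$.
\item If $\delta\le s$, then $C\cap B_s\cap\{|x|<\delta\}$ has area at most $\z s\delta$.
\end{enumerate}}

\hd{Proof of Proposition 2.1} The function $g$ is comparable to $|x|$, so (1.1) gives $J=J_A+O(r)$. On a $J_A$--complex line, $\omega_A=g\,da$ and $dr\wedge\theta=\kappa^2rg\,da$. For the second formula, use an orthonormal basis $(e,J_Ae)$ with $dr(J_Ae)=0$. It follows that on $C$,
\[
\omega_A=(1+O(r))\,g\,da,\qquad r^{-4}dr\wedge\theta=(\kappa^2+O(r))\,d\fm .\tag{2.2}
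\]

Let $f=\frac12x\cdot Ax$, and let $\chi(r)$ be constant near $0$ and have small support. The 1--form $\chi\theta-d(\chi tf)$ is $O(|x|^2)$. Cutting it off where $\delta<|x|<2\delta$ produces an error in Stokes' theorem which is at most $\z$ times the energy of $C$ in that region. This error tends to zero with $\delta$. Thus $\int_Cd(\chi\theta)=0$ for every such $\chi$, and the coarea formula gives the first assertion.

The first assertion and (2.2) imply, for $s'<s$, that
\[
\sigma(s)-\sigma(s')=\int_{C\cap(B_s-B_{s'})}d(r^{-3}\theta)=3\int_{C\cap(B_s-B_{s'})}(1-\kappa^2+O(r))\,d\fm .
\]
An integration by parts in $r$ bounds the integral of $r\,d\fm$ here by $\z(s\sigma(s)+\int_{s'}^s\sigma)$. Gronwall's inequality then bounds $\sigma$. So the $O(r)$ term contributes $O(s)$, and the second assertion follows.

Finally, $B_s\cap\{\delta/2\le|x|<\delta\}$ is covered by $\z s/\delta$ balls of radius $2\delta$ centered on $Z$. In each one the energy is $O(\delta^3)$, so the part of $C$ with $|x|\ge\delta/2$ has area $O(\delta^2)$. Summing over the scales $2^{-n}\delta$ gives the third assertion.

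\section{The orbits of $V$}

The vector field $V$ is tangent to the unit sphere $S\subset\R^4$. On $S$,
\[
|V|=g,\qquad \theta(V)=g^2,\qquad \omega_A(V,\cdot)=-g^2\langle q,\cdot\rangle.\tag{3.1}
\]
Its zeros are the two {\sl poles} $(\pm1,0)$, where its linearization is $\pm A$. Elsewhere it spans the kernel of $d\theta|_S$. Call $(p,p',a)$ a {\sl segment} if $p\in S$ is not a pole, $p'$ lies on the forward orbit of $p$, and $a\ge0$ is the integral of $\theta$ along a piece of this orbit from $p$ to $p'$. The point of this section is that the segments near a pole form a tame set, although their durations are unbounded.

Here {\sl definable} means definable in $\R_{\rm an,exp}$, the real field with the exponential function and the restrictions of analytic functions to compact cubes. This structure is o-minimal \cite{DM}. The following consequences are needed \cite{Dr}.
\begin{itemize}
\item A definable function on $(0,1)$ is $C^1$ and monotone on some interval $(0,\delta)$.
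\item A definable family of non-empty sets has a definable section.
\item Lying in the same connected component of a fiber of a definable map is a definable relation.
\end{itemize}

\hd{Proposition 3.1} {\sl There are an open neighborhood $U\subset S$ of the poles and a closed, nowhere dense, $V$--invariant set $N\subset S$ containing them, such that the segments whose orbit pieces lie in $U-N$ form a definable set.}

\medskip
Rotate $\R^3$ so that $A={\rm diag}(\lambda_1,\lambda_2,\lambda_3)$. In this section, a formula with the indices $1,2,3$ stands also for its cyclic permutations, and $\sum$ in front of such a formula is the cyclic sum. Set
\[
m_1=\lambda_2-\lambda_3,\quad e_2=\sum\lambda_2\lambda_3,\quad e_3=\lambda_1\lambda_2\lambda_3,\quad y_1=x_1^2,\quad w=x_1x_2x_3 .
\]
The flow of $V$ is $\dot t=-\sum\lambda_1y_1$, $\dot x_1=\lambda_1tx_1+m_1x_2x_3$.

\hd{Lemma 3.2} {\sl Suppose that the $\lambda_i$ are distinct. Set
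\[
G=e_3-\sum\lambda_1^3y_1,\qquad P_1=m_1\Bigl(\lambda_2\lambda_3+\frac{\lambda_3^3}{m_2}y_3-\frac{\lambda_2^3}{m_3}y_2\Bigr),\qquad k=-\frac{6e_2^3+27e_3^2}{m_1m_2m_3}.
\]
Then $F=2twG+\sum P_1y_2y_3+kw^2$ is constant on the orbits of $V$ in $S$.}

\hd{Proof of Lemma 3.2} Write $F=2twG+P$, where $P$ is a polynomial in the $y_i$. Let $\Lambda=\sum\lambda_1y_1$, $M=\sum m_1y_2y_3$, $\p_\lambda=\sum\lambda_1y_1\,\p/\p y_1$ and $\p_m=\sum m_1\,\p/\p y_1$. Since $\dot w=M$ and $\dot y_1=2\lambda_1ty_1+2m_1w$,
\[
\dot F=2t\,[\,MG+2w^2\p_mG+\p_\lambda P\,]+2w\,[\,-\Lambda G+2t^2\p_\lambda G+\p_mP\,].
\]
As $\sum\lambda_1=0$, one has $\lambda_i^3=e_3-e_2\lambda_i$, and so $\sum m_1\lambda_1^3=0$. Thus $\p_mG=0$, and $MG$ has no $y_1y_2y_3$ term. The operator $\p_\lambda$ multiplies $y_2y_3$, $y_2y_3^2$, $y_2^2y_3$ and $y_1y_2y_3$ by $-\lambda_1$, $m_2$, $-m_3$ and $0$ respectively. Hence the first bracket vanishes.

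Substitute $t^2=1-\sum y_1$ in the second bracket. The result is a quadratic polynomial with no constant term. Its coefficients of $y_1$, $y_1^2$ and $y_2y_3$ are
\[
-\lambda_1^2(\lambda_2\lambda_3+2\lambda_1^2+m_2m_3),\qquad \lambda_1^3(3\lambda_1+m_2-m_3),\qquad m_1\bigl(k+K(\lambda_2^3,\lambda_3^3)\bigr),
\]
where
\[
K(l_2,l_3)=\frac{m_2l_3-m_3l_2}{m_1}+\frac{2(m_3^2l_3-m_2^2l_2)}{m_2m_3}.
\]
Now use the identities $m_2-m_3=-3\lambda_1$, $m_2m_3=-2\lambda_1^2-\lambda_2\lambda_3$ and $m_1^2=\lambda_1^2-4\lambda_2\lambda_3$. They show that the first two coefficients vanish, and that
\begin{align*}
m_1m_2m_3\,K(1,1)&=-3\lambda_1(m_2m_3+2m_1^2)=27e_3,\\
m_1m_2m_3\,K(\lambda_2,\lambda_3)&=-2e_2(m_2m_3-m_1^2)=-6e_2^2 .
\end{align*}
Since $K$ is linear and $\lambda_i^3=e_3-e_2\lambda_i$, the third coefficient vanishes too.

\hd{Proof of Proposition 3.1} It is enough to work near one pole. Steps 1 and 2 treat distinct eigenvalues and Step 3 treats the remaining case.

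\hd{Step 1} Set $X_1=x_1+\tau^{-1}P_1x_2x_3$, where $\tau$ is a function to be chosen. Expanding the product shows that $\tau X_1X_2X_3=F$ provided that
\[
\tau+\tau^{-1}\sum P_1P_2y_3+\tau^{-2}P_1P_2P_3w=2tG+kw .
\]
At the pole this reads $\tau=\pm2e_3\ne0$, so the implicit function theorem gives an analytic solution. Replace $X_1$ alone by $\tau X_1$. Then $(X_1,X_2,X_3)$ are analytic coordinates at the pole in which $F=X_1X_2X_3$. Take $N=F^{-1}(0)$.

\hd{Step 2} Expand $\theta|_S=\sum_nX^n\,\theta_n\cdot d\log X$, where $n$ runs over multi-indices and $\theta_n\in\R^3$. The 3--form $dF\wedge d\theta$ vanishes on $S$ because it annihilates $V$. This says that $(1,1,1)$, $n$ and $\theta_n$ are linearly dependent for each $n$. If $n$ is not a multiple of $(1,1,1)$, it follows that $\theta_n=s_nn+t_n(1,1,1)$. Two entries of $n$ then differ by at least $1$, so $|s_n|+|t_n|\lesssim|n||\theta_n|$. Therefore
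\[
\theta=dS_0+T\,dF/F+\sum a_1(F)\,dX_1/X_1
\]
with convergent power series $S_0$, $T$ and $a_i$. Take $U$ to be a small cube. On $U-N$, this equation reads $\theta=dS_1+S_2\,dF$, where
\[
S_1=S_0+\sum a_1(F)\log|X_1|,\qquad S_2=T/F-\sum a_1'(F)\log|X_1|
\]
are definable. Since $dS_2\wedge dF=d\theta\ne0$, the components of the fibers of $(F,S_2)$ are the orbits of $V$ in $U-N$. So $(p,p',a)$ is a segment in $U-N$ if and only if $p$ and $p'$ lie in one such component and $a=S_1(p')-S_1(p)\ge0$. This condition is definable.

\hd{Step 3} Let $A=\lambda\,{\rm diag}(1,1,-2)$, and use cylindrical coordinates $(\rho,\phi,z)$. Then $\dot\rho=\lambda t\rho$, $\dot z=-2\lambda tz$ and $\dot\phi=-3\lambda z$, so $F=\rho^2z$ is conserved. Take $N=F^{-1}(0)$ and $U=\{\rho<\delta,\ |z|<\delta\}$. Along an orbit in $U-N$,
\[
d\phi=\frac{3}{2t}\,dz,\qquad \theta=-\frac{\lambda(\rho^2+4z^2)}{2t}\,\frac{dz}z,\qquad t=\pm(1-\rho^2-z^2)^{1/2}.
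\]
Each of these forms is a convergent sum $\sum_{i,j}c_{ij}\rho^{2i}z^j\,dz/z$. Along the orbit, it has the definable primitive
\[
\sum_{i\ne j}\frac{c_{ij}}{j-i}\rho^{2i}z^j+\sum_ic_{ii}F^i\log|z| .
\]
The segments are thus characterized by $F(p)=F(p')\ne0$, by $a\ge0$, and by the values which these primitives assign to $a$ and to the change in $\phi$. The change in $\phi$ is bounded, so only the restricted sine and cosine are needed.

\section{An inequality for the action}

A {\sl link} is a proper immersion $\gamma$ of an oriented 1--manifold without boundary into the complement of the poles in $S$, for which the weighted length $\ell(\gamma)=\int_\gamma|V|$ is finite. It can have infinitely many components. Its {\sl action} is $\cA(\gamma)=\int_\gamma\theta$ and its {\sl excess} is $E(\gamma)=\ell(\gamma)-\cA(\gamma)$. Parametrize each component by a time $\tau$ with $|\dot\gamma|=|V(\gamma)|$. Then
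\[
\ell(\gamma)=\int|V(\gamma)|^2d\tau,\qquad E(\gamma)=\frac12\int|\dot\gamma-V(\gamma)|^2d\tau .\tag{4.1}
\]
A non-compact component is parametrized by the whole of $\R$ and tends to a pole at each end.

\hd{Proposition 4.1} {\sl Given $\Theta$ and $\ell_0$, there are $b_0>0$ and a positive, non-decreasing function $\psi$ on $(0,b_0)$, with $1/\psi$ integrable, such that
\[
E(\gamma)^{1/2}\ge\psi(\cA(\gamma)-\Theta)
\]
for every link with $\ell(\gamma)\le\ell_0$ and $0<\cA(\gamma)-\Theta<b_0$.}

\medskip
The proof reduces to finite dimensions. Let $\cS$ consist of the segments of duration at most $1$, the segments from Proposition 3.1, and the four triples $(p,p',0)$ where $p$ and $p'$ are poles. The flow of $V$ is analytic, so $\cS$ is definable. A {\sl chain} is a finite list $(p_i,p_i',a_i)$ of elements of $\cS$, together with a permutation $i\mapsto i^+$ of the indices. Its action and its gap are
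\[
\cA=\sum_i\Bigl(a_i+\int_{[p_i',\,p_{i^+}]}\theta\Bigr),\qquad {\rm gap}=\sum_i|p_i'-p_{i^+}| ,
\]
where the integrals are over straight chords in $\R^4$.

\hd{Lemma 4.2} {\sl Given $\ell_0$, there are $n$ and $\z$ with the following property. If $\ell(\gamma)\le\ell_0$ and $E(\gamma)<\e<\z^{-1}$, then some chain with at most $n$ elements has gap at most $\z\e^{1/2}$ and action within $\z\e$ of $\cA(\gamma)$.}

\hd{Proof of Proposition 4.1 given Lemma 4.2} Let $\psi_0(b)$ be the smaller of $1$ and the infimum of the gaps of the chains with at most $n$ elements and action $\Theta+b$. This function is definable. The claim is that, near $0$, it is positive and $1/\psi_0$ is integrable.

This is clear if $\psi_0=1$ near $0$. Otherwise $\psi_0<1$ near $0$, and there is a definable choice of a chain with action $\Theta+b$ and gap at most $\psi_0(b)+b$. For small $b$, the combinatorial data of this chain are constant, and its coordinates are monotone $C^1$ functions of $b$.

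Along a $C^1$ path of segments, $da=\theta(dp')-\theta(dp)$. Indeed, the duration is a smooth function of $(p,a)$ because $\theta(V)>0$, and the formula is then Stokes' theorem on the surface swept out by the orbits, where $d\theta$ vanishes. The formula holds trivially for the four constant triples. Meanwhile, the derivative of $\int_{[p',p]}\theta$ is $\theta(dp)-\theta(dp')$ up to $O(|p-p'|(|dp|+|dp'|))$. Differentiating the action with respect to $b$ therefore gives
\[
1\lesssim(\psi_0(b)+b)\sum_i\bigl(|dp_i/db|+|dp_i'/db|\bigr).
\]
The sum is integrable, because the coordinates of $p_i$ and $p_i'$ are bounded and monotone. So $1/(\psi_0+b)$ is integrable. As $1/b$ is not, o-minimality forces $\psi_0(b)>b$ for small $b$. This proves the claim.

The function $\psi_1(b)=\min(\psi_0(b),b^{1/2})$ is definable and positive, and it tends to $0$ with $b$. It is thus non-decreasing near $0$. Let $b=\cA(\gamma)-\Theta$ be small and let $\e>E(\gamma)$. If $\z\e\le b/2$, then Lemma 4.2 gives a chain with action in $\Theta+[b/2,3b/2]$, and so $\e^{1/2}\gtrsim\psi_1(b/2)$. If $\z\e>b/2$, this inequality holds by the definition of $\psi_1$. Take $\psi(b)=\z^{-1}\psi_1(b/2)$.

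\hd{Proof of Lemma 4.2} There are three steps. Near a pole, use $x$ as the coordinate and write $V=\pm Ax+R(x)$, where $R=O(|x|^2)$. Fix a small $\rho$ with $\{|x|\le3\rho\}\subset U$, and fix a small $\tau_0$.

\hd{Step 1} Call a component of $\gamma$ {\sl short} if it lies in $\{|x|\le2\rho\}$, or if it is a loop of period $T\le\tau_0$. A short component obeys $\ell\lesssim E$. In the first case, the symmetry of $A$ gives
\[
\int(|\dot x|^2+|Ax|^2)=\int|\dot x\mp Ax|^2\le4E+\z\rho^2\int|x|^2,
\]
and the last term can be absorbed. In the second case, $|\frac d{d\tau}V(\gamma)|\lesssim|V(\gamma)|$, so $V(\gamma)$ stays within $|V_0|/2$ of its initial value $V_0$. Since $\int\dot\gamma=0$, it follows that $2ET\ge|\int V(\gamma)|^2\ge T^2|V_0|^2/4$, while $\ell\lesssim T|V_0|^2$.

Discarding the short components thus changes the action by $O(\e)$. Any other component spends time at least $\z^{-1}$ where $|x|\ge\rho$, and so it has $\ell\ge\z^{-1}$. The same is true of each passage from $|x|=\rho$ to $|x|=2\rho$. The number of remaining components, the number of these passages, and the total time spent where $|x|\ge\rho$ are therefore bounded in terms of $\ell_0$.

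Truncate each infinite end so that the discarded part has weighted length less than $\e$ and lies within $\e$ of its pole. What is left can be cut into boundedly many compact pieces. Each piece either has duration at most $1$ or lies in $\{|x|\le2\rho\}$.

\hd{Step 2} For each piece there is an orbit $\gamma-v$ of $V$, on the same time interval $I$, with
\[
\sup|v|^2+\int_I(|v|^2+|\dot v|^2)\lesssim\e.\tag{4.2}
\]
For a piece of duration at most $1$, take the orbit with the same initial point and use (4.1) with Gronwall's inequality. For a piece near a pole, modify $R$ where $|x|>3\rho$ so that it has Lipschitz constant $O(\rho)$. The equation for $v$ in the $x$ coordinate is
\[
\dot v\mp Av=R(\gamma)-R(\gamma-v)+(\dot\gamma-V(\gamma)).
\]
The operator on the left has an exponentially decaying Green's function on $\R$. This gives a right inverse from $L^2(I)$ to $W^{1,2}(I)\cap L^\infty(I)$ whose norm is independent of $I$. The contraction mapping theorem now gives (4.2). When $\e$ is small, the orbit stays where $|x|<3\rho$. An arbitrarily small change in its initial point moves it off $N$.

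\hd{Step 3} These orbits define elements of $\cS$. Order them as in $\gamma$, and close up each non-compact component with the triple made from its terminal and initial poles. The resulting chain has gap $O(\e^{1/2})$.

To compare actions, regard $v$ as a vector in $\R^4$ and join $\gamma_0=\gamma-v$ to $\gamma$ by chords. Both curves lie on $S$, so $\langle\gamma_0,v\rangle=-|v|^2/2$. By (3.1), the form $\omega_A$ at $\gamma_0+\lambda v$ is $O(|v|^2+|v||\dot v|)$ on the pair $(v,\dot\gamma_0+\lambda\dot v)$ for $\lambda\in[0,1]$. The integral of $d\theta$ over the ruled surface is therefore $O(\e)$. The triangles left at the cuts have area $O(\e)$ as well. Stokes' theorem completes the proof.

\section{Limits}

This section proves Assertions 2 and 3 of Theorem 1.5 and finds the points at which the proof of Assertion 4 begins.

It uses the following compactness theorem \cite[Proposition 3.8]{T1}. Suppose that compatible pairs $(\omega_n,J_n)$ converge smoothly on compact subsets of a 4--manifold to a compatible pair. Then $J_n$--holomorphic subvarieties with bounded energy have a subsequence which converges as currents to a pseudo-holomorphic subvariety with positive integer multiplicities. The supports converge in the Hausdorff sense on compact sets.

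\hd{Proposition 5.1} {\sl For each $t\in Z$, the currents $C_{t,s}$ have a limit $T_t$ as $s\to0$. Their supports converge locally in the Hausdorff sense off the $t$--axis. The limit is a finite sum of cones over orbits of $V$, each of which is periodic or runs from a pole to a pole.}

\hd{Proof of Proposition 5.1} Take $t=0$. Set $b_n=\cE(2^{-n})+2^{-n}$ and $d_n=b_n-b_{n+1}$. For almost every $s$, the slice $\gamma_s=s^{-1}(C\cap\p B_s)$ is a link with action $\sigma(s)$. The coarea formula and (2.2) give
\[
\int_{2^{-n-1}}^{2^{-n}}E(\gamma_s)\,\frac{ds}s=\int_{C\cap\{2^{-n-1}<r<2^{-n}\}}(\kappa-\kappa^2+O(r))\,d\fm\lesssim d_n .
\]
Choose $s$ in this range with $E(\gamma_s)\lesssim d_n$. Then $\ell(\gamma_s)$ is bounded. By Proposition 2.1, the number $\cA(\gamma_s)-\Theta$ tends to zero as $n\to\infty$, and it is at least $3b_n-\z d_n$. If $\z d_n\le2b_n$, then Proposition 4.1 gives $d_n^{1/2}\gtrsim\psi(b_n)$. Otherwise $d_n^{1/2}\gtrsim b_n^{1/2}$. In both cases, for large $n$,
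\[
d_n^{1/2}\lesssim\int_{b_{n+1}}^{b_n}\bigl(\psi(b)^{-1}+b^{-1/2}\bigr)\,db .
\]
Thus $\sum d_n^{1/2}<\infty$. Each dyadic shell has bounded $\fm$--measure, so the Cauchy--Schwarz inequality gives, for small $s$,
\[
\int_{C\cap B_s}(1-\kappa^2)^{1/2}\,d\fm<\infty.\tag{5.1}
\]

Let $\varphi$ be a smooth 2--form with compact support off the axis. Cartan's formula gives $s\frac d{ds}C_{0,s}(\varphi)=-C_{0,s}(\iota_qd\varphi)$. Only the component of $q$ normal to the surface contributes, and this has length $r(1-\kappa^2)^{1/2}$. So (5.1) shows that $C_{0,s}(\varphi)$ has finite variation as $s\to0$, and hence has a limit. The third assertion of Proposition 2.1 extends the convergence to forms whose support meets the axis.

The compactness theorem shows that the limit is $J_A$--holomorphic and gives the convergence of supports. The limit is dilation invariant, so it is tangent to $q$ and to $V=gJ_Aq$. It is thus a cone over orbits which are closed subsets of the complement of the poles. These have zero excess, so they are not short. By Step 1 of the proof of Lemma 4.2, there are finitely many.

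\hd{Proposition 5.2} {\sl For all but countably many $t$, the cone $T_t$ is a finite sum of eigen half planes.}

\hd{Proof of Proposition 5.2} The current $C_{t+s,s}$ is a unit translate of $C_{t,s}$ along the axis. Suppose that the two have the same limit. Then $T_t$ is invariant under one translation along the axis, and so, being a cone, under all of them. Its tangent plane at $(t',x)$ contains $\p_t$, $J_A\p_t$ and $x$. Hence $Ax$ is parallel to $x$, as required.

Suppose instead that the limits differ. Fix a countable, dense set of test forms. There are a form $\varphi$ in this set, a rational number $c$ and an integer $n$ such that
\[
C_{t,s}(\varphi)<c<C_{t+s,s}(\varphi)\qquad\mbox{for all } s<1/n .
\]
Two points $t<t'$ with the same $(\varphi,c,n)$ obey $t'-t\ge1/n$. Otherwise the choice $s=t'-t$ would put $C_{t',s}(\varphi)$ on both sides of $c$. So there are only countably many such points.

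\medskip
Say that a subvariety is {\sl narrow} at $t_0\in Z$ if $(t_0,0)$ is in its closure, and $x/|x|$ converges to an eigenvector of $A(t_0)$ as $(t,x)$ tends to $(t_0,0)$ in the subvariety.

\hd{Proposition 5.3} {\sl For a dense set of $t_0\in Z$, the subvariety $C$ is, near $(t_0,0)$, a disjoint union of finitely many subvarieties (perhaps none) which are narrow at $t_0$.}

\hd{Proof of Proposition 5.3} Fix $\varphi$ in the countable set above and a rational $\e>0$. The closed sets
\[
\{t:\ |C_{t,s}(\varphi)-C_{t,s'}(\varphi)|\le\e\ \mbox{ for all } s,s'\le1/n\}
\]
cover a given coordinate arc, by Proposition 5.1. By Baire's theorem, the union of their interiors is dense, and so is the intersection of these unions over all $(\varphi,\e)$. Let $t_0$ lie in this intersection. Since $C_{t,1/n}(\varphi)$ is continuous in $t$, it follows that $C_{t,s}\to T_{t_0}$ as $(t,s)\to(t_0,0)$.

Taking $t=t_0+s$ shows, as above, that $T_{t_0}$ is a finite sum of eigen half planes. If $(t,x)\in C$, then $(0,x/|x|)\in C_{t,|x|}$. The Hausdorff convergence therefore shows that, as $(t,x)\to(t_0,0)$, the vector $x/|x|$ accumulates only at the directions of these half planes. Sort the points of $C$ near $(t_0,0)$ by the nearest such direction.

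\section{The sheets near a half plane}

Assume now that $C$ is narrow at $0$, and that the eigenvalues of $A(t)$ have constant multiplicities near $t=0$. This section writes $C$ as a multivalued graph and derives the basic estimates for its sheets.

Choose the normal frame so that $A(t)={\rm diag}(\lambda_1,\lambda_2,\lambda_3)$ and so that $x/|x|$ tends to the positive $x_1$ direction. Reversing both $t$ and $x_3$ changes the sign of $A$. One can therefore assume that $\lambda_1>0$ and $\lambda_2\ge\lambda_3$. Set
\[
\mu(t)=\lambda_2/\lambda_1,\qquad \nu(t)=\lambda_3/\lambda_1=-1-\mu(t),\qquad M_t(y+iz)=\mu(t)y+i\nu(t)z .
\]
Near $t=0$, either $\mu<1$, or $\mu\equiv1$, or $\mu>1$.

\subsection*{6.a\quad Coordinates}

Pull $J$ back by the map $q\mapsto(t,0)+uq$ to a neighborhood of $q_1=(0,1,0,0)$. Because $\omega$ vanishes on $Z$, the result depends smoothly on $(t,u)$ up to and including $u=0$. At $u=0$ it is $J_{A(t)}$, which at $q_1$ is the standard structure with complex coordinates $t+ix_1$ and $x_2+ix_3$.

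Small pseudo-holomorphic disks exist with any given center and tangent vector, and they can be chosen to depend smoothly on parameters (\cite{NW}; this is an application of the implicit function theorem). So there are disks $v\mapsto\Delta_{t,u}(v)$, defined for $|v|<\delta$ and pseudo-holomorphic for these structures, with center $q_1$ and with derivative $\p/\p x_2$ in the real direction at $v=0$. Write $w=t+iu$ and define
\[
\Phi(w,\eta)=(t,0)+u\,\Delta_{t,u}(\eta/u).\tag{6.1}
\]
The differential of $\Phi$ is a smooth function of $(t,u,v=\eta/u)$, and it is the identity where $u=v=0$. Thus $\Phi$ maps a small convex wedge $\{|w|<\delta,\ |\eta|<\delta u\}$ diffeomorphically onto its image. This image contains the part of $C$ near the origin. From now on, $t$ means the real part of $w$.

The fibers of $w$ are pseudo-holomorphic, with $\eta$ as a holomorphic coordinate. The $(1,0)$--forms are therefore spanned by forms $dw+a_1d\bar w$ and $d\eta+b_1d\bar w$. Set $\bar D=\p_u-i\p_t$ and $D=\p_u+i\p_t$. A graph $\eta(w)$ is pseudo-holomorphic if and only if
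\[
\bar D\eta-a\,D\eta=b ,\tag{6.2}
\]
where $a=-a_1$ and $b=2ib_1$. On such a graph, $\bar D-aD$ is a vector of type $(0,1)$. The coefficients $a$ and $b$ are smooth functions of $(t,u,v)$, and
\[
a=b=0\quad\mbox{and}\quad d_vb=M_t\qquad\mbox{where } u=v=0.\tag{6.3}
\]
To see the last equality, note that the coefficients at $(t,0,v)$, for fixed $t$, are those of $J_{A(t)}$. By Example 1.3, that structure has the solutions $x_2=c_2x_1^\mu$, $x_3=c_3x_1^\nu$. These are graphs $\eta=c_2u^\mu+ic_3u^\nu+O(|c|^2)$. Differentiating (6.2) at $c=0$ gives the equality.

Let $D_\rho=\{|w|<\rho,\ u>0\}$, and let $\Sigma$ be the part of $C_0$ over a small half disk of this kind. Narrowness says that $\eta/u\to0$ as $w\to0$, so $w$ is a proper map from $\Sigma$ to the half disk. It obeys a Beltrami equation on $\Sigma$, and so it is a branched covering of some degree $Q\ge1$. Off a discrete set, $C$ is locally a union of $Q$ disjoint graphs $\eta_1,\dots,\eta_Q$.

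The following consequence is used in Section 8. A non-empty open and closed subset of the part of $C$ over a half disk maps onto that half disk. By the Hausdorff convergence in Proposition 5.1, its tangent cone is non-zero at every interior point of the straight edge.

\subsection*{6.b\quad Estimates}

All functions on $\Sigma$ below are continuous and locally of class $W^{1,2}$. The gradient is taken with respect to $(t,u)$, and $\int$ denotes the integral against $dt\,du$, summed over the sheets. Integration by parts is Stokes' theorem on $\Sigma$, so the branch points contribute nothing. A function $f$ on $\Sigma$ defines a map from the half disk to the metric space of unordered $Q$--tuples. It also defines the single valued function $|f|_*=(\sum_j|f_j|^2)^{1/2}$, which obeys $|\nabla|f|_*|\le|\nabla f|_*$. Set
\[
N(f)^2=|\nabla f|^2+u^{-2}|f|^2,\qquad h=u+|\eta|_*/u,\qquad \e=\rho+\sup_{D_\rho}h .
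\]
Thus $\e\to0$ as $\rho\to0$. Let $\hat\eta$ be the average of the $\eta_j$, let $\hat a$ be the value of $a$ at $v=\hat\eta/u$, and set $\xi=\eta-\hat\eta$. The {\sl Whitney disk} with center $t_0+iu_0$ is the disk of radius $u_0/2$.

\hd{Lemma 6.1} {\sl On each Whitney disk $B$ near the origin, $\int_BN(\eta)^2\lesssim u_0^2$. Also, let $W$ be a positive weight with $u|\nabla W|\lesssim W$, let $\chi$ be a complex valued function with compact support in $D_\rho$, and set $f=\chi\xi$. Then, with a constant independent of $\rho$,}
\[
\int W\,|\bar Df-\chi M_t\xi/u|^2\lesssim\int Wh^2N(f)^2+\int W|\xi|^2\,|\bar D\chi-\hat aD\chi|^2.\tag{6.4}
\]

\hd{Proof of Lemma 6.1} Let $\varphi$ be real and single valued, with compact support. Then $\int|\nabla(\varphi\eta)|^2=\int|\bar D(\varphi\eta)|^2$. Since $|a|+|b|\lesssim h$, equation (6.2) gives
\[
\int\varphi^2|\nabla\eta|^2\lesssim\int h^2(u^2|\nabla\varphi|^2+\varphi^2).\tag{6.5}
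\]
This proves the first assertion. Next, expand $a$ and $b$ in (6.2) about $v=\hat\eta/u$, use (6.3), and subtract the average over the sheets. The result is
\[
\bar D\xi-\hat aD\xi=M_t\xi/u+R,\qquad |R|\lesssim(|\nabla\eta|_*+h)\,|\xi|_*/u .\tag{6.6}
\]
Multiply by $\chi$. The only term not directly bounded by the right side of (6.4) is $\int W|\nabla\eta|_*^2|f|_*^2/u^2$. To bound it, use (6.5) with $\varphi=W^{1/2}|f|_*/u$.

\hd{Lemma 6.2} {\sl There is $\gamma>0$ with the following property. Dilate a Whitney disk $B$ near the origin to unit size. On the concentric disk of half the radius, the tuple $\eta$ has $C^\gamma$ norm $O(u_0)$, and the tuple $\xi$ has $C^\gamma$ norm $O\bigl((\int_BN(\xi)^2)^{1/2}\bigr)$.}

\hd{Proof of Lemma 6.2} Divide $\eta$ and $\xi$ by the asserted bounds, and let $f$ be either result. Let $I(r)$ be the integral of $|\nabla f|^2$ over a disk of radius $r$ whose center is at a definite distance from $\p B$. The difference $|\nabla f|^2-|\bar Df|^2$ is twice the Jacobian of $f$. Each circle over the boundary of the disk covers that boundary at most $Q$ times. Stokes' theorem and Wirtinger's inequality therefore give, for almost every $r$,
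\[
I(r)\le Qr\,I'(r)+\int|\bar Df|^2 .
\]
For $\eta$, equation (6.2) turns this into $I\lesssim rI'+r^2$. Hence $I\lesssim r^{2\gamma}$ for some $\gamma>0$.

The measure $(1+|\nabla\eta|_*^2)\,dt\,du$ thus gives mass $O(r^{2\gamma})$ to disks of radius $r$. For any such measure in the plane, $W^{1,2}$ embeds locally in its $L^4$ space \cite{Ad}. The Cauchy--Schwarz inequality then bounds the integral of $(1+|\nabla\eta|_*^2)|\xi|_*^2$ over a disk of radius $r$ by $\z r^\gamma$. For $\xi$, equation (6.6) now gives $I\lesssim rI'+r^\gamma$, so again $I$ decays as a power of $r$. To finish, apply Morrey's Dirichlet growth theorem \cite[Theorem 3.5.2]{Mo} to the distance from $f$ to a fixed tuple.

\medskip
Lemma 6.2 will be combined with the following fact, referred to as {\sl interpolation}. A function on the unit disk with bounded $C^\gamma$ norm and with $L^2$ norm at most $\delta\le1$ is pointwise $O(\delta^{\gamma/(1+\gamma)})$.

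\section{Weighted inequalities}

Fix a real $s$ near $0$, and write $\mu=\mu(s)$ and $\nu=\nu(s)$. The subject of this section is the operator
\[
L_s=\bar D-M_s/u .
\]
The proofs use only integration by parts, and so they apply on a branched covering with any number of branch points.

\hd{Lemma 7.1} {\sl Let $\beta>\max(\mu,0)$, and let $f$ have compact support in $\Sigma$. Then
\[
\frac{(\beta-\mu)^2}{2\beta+1}\int u^{-1-2\beta}|f|^2\le\int u^{1-2\beta}|L_sf|^2,\qquad \int u^{1-2\beta}N(f)^2\lesssim\int u^{1-2\beta}|L_sf|^2 .
\]
The second constant is locally bounded as a function of $\beta$.}

\hd{Proof of Lemma 7.1} Write $f=u^\beta(y+iz)$. Set $\beta_1=\beta-\mu$ and $\beta_2=\beta-\nu$, so that $0<\beta_1\le\beta_2$ and $\beta_1+\beta_2=2\beta+1$. The right side of both inequalities is
\[
\int u^{-1}\bigl[(uy_u+\beta_1y+uz_t)^2+(uz_u+\beta_2z-uy_t)^2\bigr].
\]
Let $I=\int yz_t$. Integration by parts gives $\int zy_t=-I$, $\int u(y_uz_t-z_uy_t)=-I$ and $\int yy_u=\int zz_u=0$. The integral therefore equals
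\[
\int u(y_u^2+z_u^2)+P+4\beta I,\qquad P=\int u^{-1}(\beta_1^2y^2+u^2z_t^2)+\int u^{-1}(\beta_2^2z^2+u^2y_t^2).
\]
The two terms of $P$ are at least $2\beta_1|I|$ and $2\beta_2|I|$. Hence $P+4\beta I\ge P/(2\beta+1)$, and both inequalities follow.

\medskip
For the next two lemmas, assume that $\mu\ge1$. Set $k=2\mu+1\ge3$, and use polar coordinates $w-s=re^{i\vartheta}$. Write $f=u^\mu Y+iu^\nu H$ with $Y$ and $H$ real, and define
\[
e(f)=u^k|\nabla Y|^2+u^{-k}|\nabla H|^2+u^{-k-2}H^2 .
\]

\hd{Lemma 7.2} {\sl Let $f$ have compact support in $\Sigma$. Let $W(r)$ be positive, and set $\sigma=-rW'/W$.
\begin{enumerate}
\item If $0\le\sigma\le k+\frac12$, then $\int We(f)\lesssim\int Wu|L_sf|^2$.
\item If $\sigma\le k-\alpha$, then $\int WuN(f)^2\lesssim\int We(f)$, with a constant depending on $\alpha>0$.
\end{enumerate}}

\hd{Proof of Lemma 7.2} Hardy's inequality on half circles, applied to $|H|_*$ and $|Y|_*$, gives
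\[
\int Wu^{-k-2}H^2\lesssim\int Wu^{-k}|\nabla H|^2,\qquad \int Wu^{k-2}Y^2\lesssim\int Wu^k(|\nabla Y|^2+r^{-2}Y^2).\tag{7.1}
\]
In the second case of the lemma, $(Wr^k)'\ge\alpha Wr^{k-1}$. Integration by parts along rays then gives $\int Wu^kr^{-2}Y^2\le4\alpha^{-2}\int Wu^k|\nabla Y|^2$. Since $uN(f)^2\lesssim e(f)+u^{k-2}Y^2$, this proves the second assertion.

For the first, note that $\mu+\nu=-1$ implies
\[
u|L_sf|^2=u^k|\nabla Y|^2+u^{-k}|\nabla H|^2+2(Y_uH_t-Y_tH_u).
\]
By Stokes' theorem, the integral of $W$ times the last term has absolute value at most $2\int W\sigma r^{-1}|H||\nabla Y|$. The positive function $\phi=u^{k+1}/r$ obeys
\[
-{\rm div}(Wu^{-k}\nabla\phi)=(k+1+k\sigma)\,r^{-2}\,Wu^{-k}\phi .
\]
Multiplying by $|H|_*^2/\phi$ and integrating gives
\[
\int W(k+1+k\sigma)\,r^{-2}u^{-k}H^2\le\int Wu^{-k}|\nabla H|^2 .
\]
Now $k+1+k\sigma-\sigma^2=(k+1-\sigma)(1+\sigma)\ge\frac12$. So $\sigma^2\le c^2(k+1+k\sigma)$ for some $c<1$ depending only on an upper bound for $k$. The cross term is thus at most $c\int W(u^k|\nabla Y|^2+u^{-k}|\nabla H|^2)$. Together with (7.1), this proves the first assertion.

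\hd{Lemma 7.3} {\sl Let $\sigma\ne k$ be a constant. Suppose that $|f|\lesssim u$ and $\int r^{-\sigma}e(f)\lesssim1$ over a fixed half disk centered at $s$. Then there is a real $Q$--tuple $c$, equal to zero if $\sigma<k$, with the following property. On the Whitney disk with center $s+iu_0$, the distance from $f$ to $cu^\mu$ has root mean square $O(u_0^{(\sigma-1)/2})$. This bound, and a bound for $c$, are uniform in $s$ if the hypotheses and a lower bound for $|\sigma-k|$ are.}

\hd{Proof of Lemma 7.3} On this Whitney disk, $r$ and $u$ are comparable to $u_0$. The last term of $e(f)$ gives the required bound for $u^\nu H$. Arrange the values of $Y$ in increasing order. This gives $Q$ single valued functions, each with Dirichlet integral $O(u_0^{\sigma-k})$ on the disk. By Poincar\'e's inequality, each differs from its mean by $O(u_0^{(\sigma-k)/2})$ in root mean square. The disks for $u_0$ and $u_0/2$ overlap, so their means differ by the same amount. If $\sigma>k$, the means converge at this rate as $u_0\to0$; let $c$ be the tuple of limits. If $\sigma<k$, the means are themselves $O(u_0^{(\sigma-k)/2})$. In either case, multiply by $u^\mu$ and use $\mu+(\sigma-k)/2=(\sigma-1)/2$.

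\section{Regular points}

Say that $C$ {\sl splits} at a point of $Z$ if, near that point, it is the disjoint union of two subvarieties, each of which has a non-zero tangent cone at every nearby point of $Z$. Assertion 4 of Theorem 1.5 rests on the following alternative.

\hd{Proposition 8.1} {\sl Under the assumptions of Section 6, either the origin is regular, or $C$ splits at points of $Z$ arbitrarily close to the origin.}

\hd{Proof of Assertion 4 of Theorem 1.5 given Proposition 8.1} By Propositions 2.1 and 5.2, each point of $Z$ lies in an open arc on which, for some $n$, all but countably many tangent cones are sums of at most $n$ half planes, counted with multiplicity. The claim is that the regular points are dense in any such arc. The proof is by induction on $n$.

The eigenvalues of $A(t)$ have locally constant multiplicities on an open, dense set. So any subarc contains a point $t_0$ of this set to which Proposition 5.3 applies. If there is no narrow piece, then $t_0$ is regular. If there are two or more, then $C$ splits at $t_0$, by the last paragraph of subsection 6.a. If there is one, then Proposition 8.1 applies.

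Thus the subarc contains a regular point or a point where $C$ splits. Splitting is impossible if $n=0$. If $n>0$, the two parts each satisfy the hypothesis with $n-1$ on a smaller arc. Their sets of regular points are open and dense there, and a point in both sets is regular for $C$.

\medskip
Two cut-off functions are used in the rest of this section. The function $\chi_0$ equals $1$ on $D_{\rho/2}$ and vanishes where $|w|\ge3\rho/4$. The function $\chi_1$ depends only on $u$. It vanishes where $u\le\delta_1$, equals $1$ where $u\ge2\delta_1$, and obeys $|\nabla\chi_1|\lesssim1/\delta_1$.

\subsection*{8.a\quad Unique continuation from the edge}

Say that $f$ has {\sl order} $\beta$ if $u^{-1-2\beta}|f|^2$ is integrable over some $D_\rho$. Both $\eta$ and $\xi$ have every order less than $1$.

\hd{Lemma 8.2} {\sl If $\mu(0)<1$, then $\eta$ has every order less than $2$. For any value of $\mu(0)$, if $\xi$ has some order $\beta>\max(\mu(0),0)$, then $Q=1$.}

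\hd{Proof of Lemma 8.2} The first step raises the order, and the second deduces that $\xi$ vanishes.

\hd{Step 1} Suppose that $\xi$ has order $\beta>\max(\mu(0),0)$. Let $\chi=\chi_0\chi_1(u+\delta)^{-\tau}$ with $0<\tau\le1$, and set $f=\chi\xi$. Lemma 7.1 and (6.4) give
\[
\int u^{1-2\beta}N(f)^2\lesssim\e^2\int u^{1-2\beta}N(f)^2+\int u^{1-2\beta}|\xi|^2|\nabla\chi|^2 .
\]
The first term on the right is absorbed if $\rho$ is small. The derivative of $(u+\delta)^{-\tau}$ contributes at most $\z\tau^2\int u^{-1-2\beta}|f|^2$, which is absorbed if $\tau$ is small. The derivative of $\chi_1$ contributes a term which tends to zero with $\delta_1$. The derivative of $\chi_0$ contributes a term which is bounded independently of $\delta$. Letting $\delta_1\to0$ and then $\delta\to0$ shows that $\xi$ has order $\beta+\tau$. The allowed $\tau$ is locally bounded below as a function of $\beta$. Hence $\xi$ has every order.

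For $f=\chi\eta$, equations (6.2) and (6.3) give $|L_0f|\lesssim\e N(f)+|\nabla\chi||\eta|+u\chi$. The same argument applies, with the extra term $\int u^{3-2\beta-2\tau}$. This is finite if $\beta+\tau<2$, which proves the first assertion.

\hd{Step 2} Let $K=2\sup_t\|M_t\|$, and fix $\beta$ so large that $(\beta-\mu(0))^2\ge4K^2(2\beta+1)$. Let $\chi$ be complex valued and set $f=\chi\xi$. Then $L_0f$ differs from $\bar Df-\chi M_t\xi/u$ by at most $K|f|/u$. By the first inequality of Lemma 7.1, this difference has at most half the weighted $L^2$ norm of $L_0f$. The second inequality and (6.4) then give, for $\rho$ small,
\[
\int u^{1-2\beta}N(\chi\xi)^2\lesssim\int u^{1-2\beta}|\xi|^2\,|\bar D\chi-\hat aD\chi|^2.\tag{8.1}
\]
Fix such a $\rho$ for which $u^{-1-2\beta}|\xi|^2$ is also integrable over $D_\rho$.

Extend $\hat a$ by zero outside $D_\rho$. The measurable Riemann mapping theorem \cite{AB} gives a quasiconformal homeomorphism $G$ of $\mathbb C$ with $\bar DG=\hat aDG$. Subtract from $G$ its value at a point of the open lower half plane very close to $0$. Then $G$ has no zero on the closure of $D_\rho$. Moreover, for some $m>0$, one has $|G|\le m$ near $0$ and $|G|\ge2m$ on the support of $\nabla\chi_0$.

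Use (8.1) with $\chi=\chi_0\chi_1G^{-n}$, and let $\delta_1\to0$. The operator $\bar D-\hat aD$ annihilates $G^{-n}$. So the integral of $u^{-1-2\beta}|\xi|^2$ near $0$ is $O(4^{-n})$ for every $n$. Thus $\xi=0$ near $0$. Since the $Q$ sheets are distinct off a discrete set, $Q=1$.

\subsection*{8.b\quad Proof of Proposition 8.1}

Assume that $C$ does not split at any point near the origin. Steps 1--4 prove that
\[
Q=1,\quad\mbox{and $v=\eta/u$ has oscillation $O(u_0^\alpha)$ on the disk of radius $u_0/10$ about $t_0+iu_0$.}\tag{8.2}
\]
Step 5 deduces that the origin is regular.

\hd{Step 1} Suppose that $\mu<1$. Lemma 8.2 gives $Q=1$ and shows that $\eta$ has order $7/4$. The root mean square of $\eta$ on a Whitney disk is then $O(u_0^{5/4})$. Lemma 6.2 and interpolation give $|v|\lesssim u^\alpha$, so (8.2) holds. Steps 2--4 assume that $\mu\ge1$.

\hd{Step 2} Fix $s$ with $|s|<\rho/4$, and use the notation of Section 7. Restrict the functions
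\[
Y=x_2x_1^{-\mu},\qquad H=x_3x_1^{-\nu}
\]
to $\Sigma$, and set $f=u^\mu Y+iu^\nu H$. By (6.1), $x_1=(1+O(\e))u$ and $x_2+ix_3=\eta+O(\e|\eta|)$. Thus $|f|$ is comparable to $|\eta|$.

Consider the complex 1--form $\Omega=u^\mu dY+iu^\nu dH$ on $X$, at a point of $C$. It equals $dx_2+i\,dx_3+O(\e)$. By Example 1.3, its kernel is a $J_{A(s)}$--complex line. Its $(0,1)$ part for $J_{A(s)}$ is therefore a combination of $\Omega$ and $\bar\Omega$ with $O(\e)$ coefficients. Its $(0,1)$ part for $J$ differs from this by $O(r)$. Evaluate $\Omega$ on the $(0,1)$ vector $\bar D-aD$ tangent to a sheet, and note that $\Omega(\bar D)=L_sf$. The result is
\[
u|L_sf|^2\lesssim\e^2e(f)+ur^2(1+|\nabla\eta|^2).\tag{8.3}
\]

Apply the first assertion of Lemma 7.2 to $\chi_0\chi_1f$ with $W=(r+\delta)^{-7/2}$. This is allowed because $k\ge3$. The first term on the right of (8.3) is absorbed if $\rho$ is small. The second contributes at most $\z\int u^{-1/2}(1+|\nabla\eta|^2)$, which is finite by the first assertion of Lemma 6.1. The term from $\nabla\chi_1$ tends to zero with $\delta_1$, since $|f|\lesssim u$. The term from $\nabla\chi_0$ is bounded, since $r\ge\rho/4$ on its support. Let $\delta_1\to0$ and then $\delta\to0$. With $\rho$ now fixed, this gives, uniformly in $s$,
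\[
\int_{D_{\rho/2}}r^{-7/2}e(f)\lesssim1.\tag{8.4}
\]

Suppose that $\mu\equiv1$, so that $k=3$. Set $\Gamma=f/u$. This is a smooth function of $(t,u,v)$ which does not depend on $s$, and its $v$--derivative is close to the identity. Lemmas 7.3 and 6.2, with interpolation, give real tuples $c(s)$ such that
\[
{\rm dist}\bigl(\Gamma(t+iu),\,c(s)\bigr)\lesssim u^\alpha\qquad\mbox{when } |t-s|\le u/8.\tag{8.5}
\]

\hd{Step 3} Suppose that $\mu>1$. This step proves (8.5) for $\Gamma=\xi/u^{\mu(t)}$.

Choose $\sigma\in(3,7/2]$ with $\sigma<2\mu(0)+1$. By (8.4) and Lemma 7.3, the root mean square of $\eta/u$ on Whitney disks near the origin is $O(u_0^{(\sigma-3)/2})$. Lemma 6.2 and interpolation then give $h\lesssim u^\alpha$. Fix this constant and this $\alpha\le\frac12$, and allow $\rho$ to decrease again.

Now take $f=\chi\xi$ with $\chi=\chi_0\chi_1$, and take $W=(r+\delta)^{-k-\alpha}$. Use the first assertion of Lemma 7.2, then (6.4) with the weight $uW$, and the bound $\|M_t-M_s\|\lesssim r$. These give
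\[
\int We(f)\lesssim\int r^{2\alpha}Wu\,N(f)^2+\int Wu|\xi|^2|\nabla\chi|^2 .
\]
The weight $r^{2\alpha}W$ satisfies the hypothesis of the second assertion of Lemma 7.2. So the first term on the right is at most $\z\rho^{2\alpha}\int We(f)$, and it is absorbed if $\rho$ is small. The second is treated as in Step 2. Thus, uniformly for $s$ near $0$,
\[
\int_{D_{\rho/2}}r^{-k-\alpha}e(\xi)\lesssim1 .
\]

Let $B$ be the Whitney disk with center $s+iu_0$. By Lemma 7.3, the tuple $\xi/u^{\mu(s)}$ is within $O(u_0^{\alpha/2})$ of a bounded real tuple $c(s)$, in root mean square on $B$. This and the last display give $\int_BN(\xi)^2\lesssim u_0^{2\mu(s)}$. Lemma 6.2 and interpolation make the estimate pointwise, with a smaller exponent. Finally, $u^{\mu(t)-\mu(s)}=1+O(u|\log u|)$ when $|t-s|\le u/8$. So (8.5) holds.

\hd{Step 4} In both cases, $\Gamma$ is a function on $C$, and $|\Gamma_i-\Gamma_j|$ is comparable to $|\eta_i-\eta_j|/u^{\mu(t)}$. Applying (8.5) for $s$ and for $s'$ at the point $s+8i|s-s'|$ shows that $c$ is continuous. Hence the tuple $\Gamma$ extends continuously to the straight edge, with boundary value $c$.

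Suppose that some $c(s)$ has two different entries. Choose a real number $c_*$ between them which is not an entry. Over a small half disk centered at $s$, the subvariety $C$ is the disjoint union of the non-empty sets where ${\rm Re}\,\Gamma<c_*$ and where ${\rm Re}\,\Gamma>c_*$. So $C$ splits at $s$, contrary to assumption.

The entries of $c(s)$ are therefore equal for each $s$ near $0$. Then (8.5) gives $|\xi|\lesssim u^{\mu(t)+\alpha}$. So $\xi$ has order $\mu(0)+\alpha/2$, and $Q=1$ by Lemma 8.2. The oscillation bound in (8.2) follows from (8.5) if $\mu\equiv1$, and from $h\lesssim u^\alpha$ if $\mu>1$.

\hd{Step 5} Dilate the disk in (8.2) to unit size. The single valued function $\eta/u_0$ is bounded in $C^\gamma$ by Lemma 6.2, and it solves the elliptic equation (6.2), whose rescaled coefficients are uniformly smooth. Interior Schauder estimates bound it in $C^3$. Interpolating between this bound and (8.2) gives $u|\nabla v|+u^2|\nabla^2v|\lesssim u^\alpha$.

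Near the origin, $C$ is parametrized by $\Psi(w)=(t,0)+u\,\Delta_{t,u}(v(w))$. The last estimate gives $|\nabla^2\Psi|\lesssim u^{\alpha-1}$. Integration along vertical and horizontal lines shows that $\Psi$ is of class $C^{1,\alpha}$ up to $u=0$. On that line $\Psi(t)=(t,0)$, and $d\Psi$ at the origin is the inclusion of the $(t,x_1)$ plane. So $\Psi$ embeds a small half disk, and the origin is regular.

\section{The size of the singular set}

This section proves Theorem 1.6. The idea is to make the eigenvectors of $A(t)$ discontinuous on $K$, and then to obtain a subvariety from Seiberg--Witten theory. Three published results are used.
\begin{itemize}
\item Call a closed 2--form {\sl near-symplectic} if its square is positive off its zero set and its derivative has rank $3$ on its zero set. Such a form is self-dual for some metric, and such forms exist on every compact $X$ with $b_2^+\ge1$ \cite[Proposition 1]{ADK}.
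\item A near-symplectic form can be modified near its zero set so that it equals $\omega_{A_0}$, with $A_0={\rm diag}(1,1,-2)$, in coordinates along an arc $[-1,2]$ of that set (\cite{Ho}; see also \cite[Section 1]{ADK}).
\item Let $X$ be compact, with $b_2^+>1$ and a non-zero Seiberg--Witten invariant. For any metric and any transversely vanishing, self-dual harmonic form, there is a finite energy subvariety whose irreducible components, with suitable positive weights, have total intersection number $1$ with each linking 2--sphere of $Z$ \cite[Theorems 1.2 and 2.2]{T2}. Here $Z$ is oriented so that $A$ has two positive eigenvalues. An eigen half plane then meets the sphere with the sign of its eigenvalue.
\end{itemize}

\hd{Proof of Theorem 1.6} Take $X$ as in the third point, but with no symplectic structure; examples are given in \cite{KMT}. A near-symplectic form $\omega_0$ on $X$ has a non-empty zero set. Put it in the form $\omega_{A_0}$ along $[-1,2]$.

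Let $b(t)\ge0$ be a smooth function whose zero set is $K$. Let $B(t)$ be the matrix which annihilates the $x_3$--axis and acts on the $(x_1,x_2)$ plane as
\[
e^{-1/b}\begin{pmatrix}\cos(1/b)&\sin(1/b)\\ \sin(1/b)&-\cos(1/b)\end{pmatrix}.
\]
It extends smoothly by zero across $K$. Let $\chi$ have compact support in the chart and equal $1$ near $[0,1]\times\{0\}$. Set
\[
\omega=\omega_0+\e\,d\Bigl(\chi\bigl[\tfrac13(Bx\times x)\cdot dx-\tfrac12(x\cdot Bx)\,dt\bigr]\Bigr).
\]
The added term is $O(\e|x|)$. So, for small $\e$, the form $\omega$ is near-symplectic with the same zero set. Near $[0,1]$ it equals $\omega_{A(t)}+O(|x|^2)$, with $A(t)=A_0+\e B(t)$.

Choose a metric for which $\omega$ is self-dual. Along $Z$, the bundle $\Lambda^+$ is the image of the derivative of $\omega$. The conformal class is therefore Euclidean along $Z$ near $[0,1]$, and $J=J_{A(t)}+O(|x|)$ there. Let $C$ be the subvariety from the third point above.

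Suppose that $t_0\in K$ is regular. The tangent half plane of each half disk at a point $(t,0)$ is $J_{A(t)}$--holomorphic and contains $\p_t$. It is thus an eigen half plane, and it depends continuously on $t$. The intersection number with a small linking sphere is positive, so one of the half disks has a positive eigenvalue. This gives a continuous unit eigenvector for $B(t)$ in the $(x_1,x_2)$ plane, for $t$ near $t_0$.

Where $b>0$, such an eigenvector has angle $1/(2b)$ modulo $\pi/2$. Since $K$ has no interior, $b$ takes all small positive values in every neighborhood of $t_0$. This contradicts continuity, so $t_0$ is not regular.

\begin{thebibliography}{KMT}

\bibitem[AB]{AB} L Ahlfors, L Bers, {\it Riemann's mapping theorem for variable metrics}, Ann. of Math. 72 (1960) 385--404

\bibitem[Ad]{Ad} D\,R Adams, {\it A trace inequality for generalized potentials}, Studia Math. 48 (1973) 99--105

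\bibitem[ADK]{ADK} D Auroux, S\,K Donaldson, L Katzarkov, {\it Singular Lefschetz pencils}, Geom. Topol. 9 (2005) 1043--1114

\bibitem[DM]{DM} L van den Dries, C Miller, {\it On the real exponential field with restricted analytic functions}, Israel J. Math. 85 (1994) 19--56

\bibitem[DNS]{DNS} C De Lellis, S Nardulli, S Steinbr\"uchel, {\it Uniqueness of boundary tangent cones for 2--dimensional area-minimizing currents}, arXiv:2111.02981

\bibitem[Dr]{Dr} L van den Dries, {\it Tame topology and o-minimal structures}, Cambridge University Press (1998)

\bibitem[Ge]{Ge} C Gerig, {\it Seiberg--Witten and Gromov invariants for self-dual harmonic 2--forms}, arXiv:1809.03405

\bibitem[HM]{HM} J Hirsch, M Marini, {\it Uniqueness of tangent cones to boundary points of two-dimensional almost-minimizing currents}, arXiv:1909.13383

\bibitem[Ho]{Ho} K Honda, {\it Local properties of self-dual harmonic 2--forms on a 4--manifold}, J. Reine Angew. Math. 577 (2004) 105--116

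\bibitem[KMT]{KMT} D Kotschick, J\,W Morgan, C\,H Taubes, {\it Four-manifolds without symplectic structures but with non-trivial Seiberg--Witten invariants}, Math. Res. Lett. 2 (1995) 119--124

\bibitem[KTW]{KTW} S Kong, C-L Terng, E Wang, {\it Associative cones and integrable systems}, arXiv:math/0602565

\bibitem[Ku]{Ku} K Kurdyka, {\it On gradients of functions definable in o-minimal structures}, Ann. Inst. Fourier 48 (1998) 769--783

\bibitem[Mo]{Mo} C\,B Morrey, {\it Multiple integrals in the calculus of variations}, Springer (1966)

\bibitem[NW]{NW} A Nijenhuis, W\,B Woolf, {\it Some integration problems in almost-complex and complex manifolds}, Ann. of Math. 77 (1963) 424--489

\bibitem[PR]{PR} D Pumberger, T Rivi\`ere, {\it Uniqueness of tangent cones for calibrated 2--cycles}, arXiv:math/0501536

\bibitem[Sf]{Sf} R Siefring, {\it Finite-energy pseudoholomorphic planes with multiple asymptotic limits}, arXiv:1607.00324

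\bibitem[Si]{Si} L Simon, {\it Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983) 525--571

\bibitem[T1]{T1} C\,H Taubes, {\it The structure of pseudo-holomorphic subvarieties for a degenerate almost complex structure and symplectic form on $S^1\times B^3$}, Geom. Topol. 2 (1998) 221--332

\bibitem[T2]{T2} C\,H Taubes, {\it Seiberg--Witten invariants and pseudo-holomorphic subvarieties for self-dual, harmonic 2--forms}, Geom. Topol. 3 (1999) 167--210

\bibitem[T3]{T3} C\,H Taubes, {\it SW $\Rightarrow$ Gr: from the Seiberg--Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. 9 (1996) 845--918

\bibitem[Wh]{Wh} B White, {\it Tangent cones to two-dimensional area-minimizing integral currents are unique}, Duke Math. J. 50 (1983) 143--160

\end{thebibliography}

\end{document}
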